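\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage{geometry}

\title{Goldman's symplectic form and the Bers sections of arbitrary Kleinian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CP}{\mathcal{CP}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\db}{\bar\partial}
\newcommand{\sF}{\sigma_{\mathcal F}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\PSL}{\mathit{PSL}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
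\newtheorem{coro}[theorem]{Corollary}
\newtheorem{propo}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{intromain}{Theorem \ref{main}}
\newtheorem*{introrec}{Theorem \ref{recip}}
\newtheorem*{introdef}{Theorem \ref{defspace}}
\newtheorem*{introcrit}{Theorem \ref{criterion}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

By theorems of S. Kawai \cite{kawai} and B. Loustau \cite{loustau}, a generalized Bers section identifies Goldman's form on the space of projective structures on a closed surface with the canonical form on the cotangent bundle of Teichm\"uller space. We prove this identity for square integrable deformations of an arbitrary Kleinian group, with no finiteness assumption on the group or on the surface. The main step is an absolutely convergent version of Kleinian reciprocity, with a constant that does not depend on the group.

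\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Complex projective structures carry two kinds of complex symplectic forms. Goldman's form $\omega_G$ \cite{goldman} is defined from the holonomy. The others come from complex analysis: a reference projective structure $\sigma(Y)$ on each Riemann surface $Y$ identifies the deformation space with the cotangent bundle of Teichm\"uller space, and so produces a form $\omega^\sigma$. This article compares the two when the reference structures come from any Kleinian group.

\begin{center}\rule{120pt}{.5pt}\end{center}

For closed surfaces, Loustau \cite[Theorems 6.14 and 6.15]{loustau} proved that
\[ \omega^\sigma=-i\omega_G \]
when $\sigma$ is a generalized Bers section, read off from the boundary of a convex cocompact hyperbolic $3$-manifold with incompressible boundary. The quasi-Fuchsian case is Kawai's theorem \cite{kawai}. Loustau's proof uses analytic continuation and the formulas of McMullen \cite{mcmullen} and Takhtajan--Teo \cite{tt03}. The identity has since been obtained for Schottky and Bergman sections by Bertola--Korotkin--Norton \cite{bkn}, for structures with simple poles by Korotkin \cite{korotkin}, for orbifolds of finite type by Takhtajan \cite{takhtajan}, and for opers by Sanders \cite{sanders}. All these results concern finite-dimensional deformation spaces.

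Bers sections exist in much greater generality. Call $(\Gamma,\Omega)$ a \emph{Kleinian pair} if $\Gamma<\PSL_2(\C)$ is discrete and acts properly discontinuously on a nonempty invariant open set $\Omega\subset\hat\C$ whose complement is nonempty and has no isolated point. For example, $\Gamma$ can be any non-elementary Kleinian group, and $\Omega$ any invariant union of components of its domain of discontinuity. Or $\Gamma$ can be trivial and $\Omega$ a quasidisc. Quasiconformal deformation gives a section $\sigma$ over the Teichm\"uller space of $X=\Omega/\Gamma$, which may have infinite genus, ideal boundary, cone points and infinitely many components. Three difficulties then appear.
\begin{itemize}
\item[$\mathbf{(i)}$] The character variety no longer describes the deformations. For the disc it is a point.
\item[$\mathbf{(ii)}$] The integrals that define both forms can diverge on bounded deformations.
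\item[$\mathbf{(iii)}$] If $\Omega$ has arbitrarily short closed geodesics, the hyperbolic metric no longer controls the projective structure $\Omega/\Gamma$ or its variations.
\end{itemize}
For $\mathbf{(i)}$, we define $\omega_G$ by the Atiyah--Bott integral \cite{atiyahbott} of the variations of the flat connection. For $\mathbf{(ii)}$, we work over the square integrable Teichm\"uller space $\TT_2(X)$, on the space $\CP_\sigma$ of structures that differ from $\sigma$ by a bounded square integrable quadratic differential. Nothing is lost in finite area, and the exponent $2$ cannot be raised in general (Remark \ref{sharp}). Our main result needs no hypothesis to exclude $\mathbf{(iii)}$.

\begin{intromain}
Let $\sigma$ be the generalized Bers section of any Kleinian pair. The integral defining $\omega_G$ converges absolutely on all pairs of tangent vectors to $\CP_\sigma$, and
\[ \omega^\sigma=-i\omega_G~. \]
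\end{intromain}

Let $\sT\nu$ be the variation of the projective structure $\Omega/\Gamma$ caused by a Beltrami differential $\nu$. The theorem rests on the following estimate.

\begin{introrec}
There is an absolute constant $C$ such that, for every Kleinian pair and all bounded square integrable harmonic Beltrami differentials $\nu_1,\nu_2$ on $X$,
\[ \int_X|\nu_2\,\sT\nu_1-\nu_1\,\sT\nu_2|\leqslant C\|\nu_1\|_2\|\nu_2\|_2\qquad\text{and}\qquad\int_X(\nu_2\,\sT\nu_1-\nu_1\,\sT\nu_2)=0~. \]
\end{introrec}

For finitely generated groups the second identity is McMullen's Kleinian reciprocity \cite[Appendix]{mcmullen}, and we use his observation that the kernel of $\sT$ is symmetric. In the general case the two products are not estimated separately. Their dominant parts cancel pointwise in each long collar of $\Omega$.

For projective structures at bounded distance from the Fuchsian one, we also describe $\omega_G$ with no reference to a section.

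\begin{introdef}
For every hyperbolic surface $X$, square integrable deformations make the bounded projective structures over $\TT_2(X)$ into a complex Banach manifold $\CP_2(X)$. Its tangent spaces are the bounded square integrable cohomology groups of the flat adjoint bundles, and the cup product is a complex symplectic form $\omega_G$ with explicit Darboux charts.
\end{introdef}

This extends Loustau's characterization of the good sections \cite[Theorem 6.8]{loustau}, together with Goldman's and McMullen's formulas for the Weil--Petersson form.

\begin{introcrit}
A smooth section $\sigma:\TT_2(X)\to\CP_2(X)$ satisfies $\omega^\sigma=-i\omega_G$ if and only if $\sigma^*\omega_G=0$. If $X$ is connected, the Fuchsian section satisfies $\sF^*\omega_G=\omega_{WP}$. If moreover $\sF-\sigma$ is square integrable, both conditions are equivalent to $d(\sF-\sigma)=-i\omega_{WP}$.
\end{introcrit}

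\begin{center}\rule{120pt}{.5pt}\end{center}

\emph{Note:} The space $\TT_2(X)$ is due to Cui \cite{cui} and Takhtajan--Teo \cite{tt06} for the disc, and to Yanagishita \cite{yanagishita} for surfaces without short geodesics. We follow the construction by charts of \cite{tt06} and prove what we need. Real symplectic forms in this infinite-dimensional setting were studied by Nag--Verjovsky \cite{nv} for the disc, and by Alekseev--Meinrenken \cite{am} for surfaces of finite topological type with ideal boundary. We do not construct a nonlinear character variety in infinite type: $\omega_G$ is defined on the first order variations of the flat connection.

\bigskip

\emph{Structure of the paper:} Section \ref{sec:spaces} sets up norms, charts and Bers sections. Section \ref{sec:goldman} constructs $\omega_G$ and $\CP_2(X)$, and section \ref{sec:cot} constructs the forms $\omega^\sigma$. Section \ref{sec:recip} proves the reciprocity estimate. The forms are compared in section \ref{sec:compare}.

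\section{Teichm\"uller spaces and projective structures in infinite type}\label{sec:spaces}

\subsection{Norms and Hodge theory}

A \emph{hyperbolic surface} $X$ is a finite or countable disjoint union of quotients of the upper half-plane $\HH$ by arbitrary Fuchsian groups. Write $\tilde X$ for the corresponding union of half-planes, and $\rho|dz|^2$ for the hyperbolic metric. Tensors on $X$ are invariant tensors on $\tilde X$, and integrals over $X$ are taken over a fundamental domain. If $q$ is a quadratic differential and $\mu$ a Beltrami differential, $\int_Xq\mu$ means $\int q\mu\,dx\,dy$. For a vector field or Beltrami differential $v$, put $\LL_vq=v\,\partial q+2q\,\partial v$. The constants in $\lesssim$ and $\asymp$ never depend on the surface or the group.

We often use \emph{Schur's test}. Suppose that a covering of $X$ carries a symmetric kernel $\kappa\geqslant0$ that is invariant under the deck group and satisfies $\int\kappa(x,y)\,dA(y)\leqslant C$. Then $\kappa$ defines an operator of norm at most $C$ on $L^p(X)$. This follows from Jensen's inequality by unfolding.

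Let $p\in\{1,2,\infty\}$, and let $\|s\|_p$ be the hyperbolic $L^p$ norm of a tensor $s$. Let $\|s\|_{k,p}$ be the $L^p(X)$ norm of the function
\[ x\mapsto\|s\|_{H^k(\text{unit ball about $x$ in }\tilde X)}~. \]
By Schur's test, changing the radius gives an equivalent norm. The Sobolev inequality and interior elliptic estimates on these balls give
\begin{equation}\label{ell}
\|s\|_p\lesssim\|s\|_{2,p}~,\qquad\|s\|_{k+1,p}\lesssim\|\db s\|_{k,p}+\|s\|_p~.
\end{equation}
Here $\db$ may be replaced by any uniformly elliptic first order operator whose coefficients have bounded derivatives of all orders.

Let $\WW^p$ be the space of smooth tensors for which all norms $\|\cdot\|_{k,p}$ and $\|\cdot\|_{k,\infty}$ are finite. Let $A^p(X)$ be the space of holomorphic quadratic differentials in $L^p\cap L^\infty$. Let $B^p(X)=\rho^{-1}\overline{A^p(X)}$ be the corresponding space of harmonic Beltrami differentials, and put $E^p=B^p\times A^p$. These are Banach spaces for $\|\cdot\|_p+\|\cdot\|_\infty$. Their elements satisfy $\|s\|_{k,p}\lesssim\|s\|_p$, and so do not leave $\WW^p$. A locally bounded map into one of them is holomorphic as soon as its point values are.

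We use the classical kernels of Ahlfors and Bers:
\[
\sR\nu(z)=-\frac1\pi\int_\HH\frac{(z-\bar z)^3\,\nu(\zeta)}{(\zeta-z)(\zeta-\bar z)^3}\,d^2\zeta~,\qquad
\Pi\nu(z)=\frac{12y^2}{\pi}\int_\HH\frac{\nu(\zeta)}{(\zeta-\bar z)^4}\,d^2\zeta~.
\]
Let $\sG=-\sR^t$ and $P=\Pi^t$, where transposes are taken for the pairing $\int_X$.

\begin{lemma}\label{hodge}
These four operators are bounded on $L^p(X)$ by absolute constants. The operators $\Pi$ and $P$ are projections onto $B^\infty$ and $A^\infty$. On $\WW^\infty$,
\[ \sR\db=1,\quad\db\sR=1-\Pi,\quad\sR\Pi=0,\qquad\db\sG=1,\quad\sG\db=1-P,\quad P\sG=0~. \]
For $k\geqslant2$, both $\sR$ and $\sG$ are bounded from $\|\cdot\|_{k,p}$ to $\|\cdot\|_{k+1,p}$.
\end{lemma}

\begin{proof}
The kernels are $\PSL_2(\R)$-invariant. In the unit disc they read $\sR\nu(0)=-\frac1\pi\int_\DD\nu/\zeta$ and $\Pi\nu(0)=\frac3\pi\int_\DD\nu$. Their pointwise norms are therefore integrable functions of the distance, and Schur's test applies.

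Differentiation gives $\db\sR=1-\Pi$. A hyperbolically bounded vector field vanishes on the boundary circle, so the Cauchy--Pompeiu formula gives $\sR\db=1$. Integration over circles shows that $\sR\nu(0)=0$ for harmonic $\nu$. Hence $\sR$ vanishes on $B^\infty$, and $\Pi$ is the identity there. The identities for $\sG$ and $P$ follow by transposition, and the last assertion follows from \eqref{ell}.
\end{proof}

\subsection{Ahlfors--Weill charts}\label{charts}

Let $\TT(X)$ be the quasiconformal Teichm\"uller space of $X$, relative to the ideal boundary. Fix $Y\in\TT(X)$. A Beltrami coefficient $\mu$ on $Y$ defines a point $Y_\mu\in\TT(X)$. For each half-plane of $\tilde Y$, it also defines the quasiconformal map $w^\mu$ of $\hat\C$ that fixes $0,1,\infty$ and has coefficient $\mu$ on $\HH$ and $0$ elsewhere. We use three classical facts, see \cite{aw,bers,hubbardbook,nag}.
\begin{itemize}
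\item[(a)] $Y_\mu=Y_{\mu'}$ if and only if $w^\mu=w^{\mu'}$ on $\R$. The domains $w^\mu(\HH)$ form a complex fiber space over $\TT(X)$, independent of $Y$ up to fiber-preserving biholomorphism.
\item[(b)] The unit ball of $B^\infty(Y)$ is a holomorphic chart of $\TT(X)$. In this chart, the derivative at $0$ of $\mu\mapsto Y_\mu$ is $\Pi$. For $\mu$ in this ball, $w^\mu$ is a diffeomorphism on $\HH$, and it is a M\"obius function of $z$ when $\bar z$ is held fixed.
\item[(c)] A univalent map on a round disc has Schwarzian derivative of hyperbolic norm at most $3/2$.
\end{itemize}
The harmonic $\mu$ on $\HH$ with $\|\mu\|_\infty\leqslant1/2$ form a $\PSL_2(\R)$-invariant set that is compact in $C^\infty_{loc}$. The hyperbolic metric of the complex structure $\mu$ depends continuously on $\mu$. It is therefore uniformly comparable to $\rho$, with bounded derivatives. So our norms on $Y$ and on $Y_\mu$ are uniformly equivalent.

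The difference $Z'-Z$ of two projective structures on a Riemann surface is the Schwarzian derivative of the identity map $Z\to Z'$. The \emph{Bers section} $\sigma_Y$ assigns to $Y_\mu$ the structure with developing map $w^\mu$. Its value at $Y$ is the Fuchsian structure $\sF(Y)$. A projective structure is \emph{bounded} if it differs from the Fuchsian one by an element of $A^\infty$. By (c), Bers sections are bounded.

Let $\QQ(X)$ be the bundle over $\TT(X)$ with fibers $A^\infty$, and let $\pr:\CP(X)\to\TT(X)$ be the bundle of bounded projective structures. A family $q_\lambda$, or $\sigma_Y+q_\lambda$, is \emph{holomorphic} if it lies over a holomorphic family in $\TT(X)$, is locally bounded, and $q_\lambda(w)$ is holomorphic on the fiber space. By (a) and (c), this notion does not depend on $Y$.

For harmonic $\mu$ and $q\in A^\infty(Y_\mu)$, put
\[ t=q(w^\mu)\,(\partial w^\mu)^2~,\qquad\phi=Pt~. \]
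Write $\{f,z\}=f_{zzz}/f_z-\frac32(f_{zz}/f_z)^2$, also when $f$ is not holomorphic. By (b), $\{w^\mu,z\}=0$. Hence $t=\{f,z\}$ for the developing map $f$ of $\sigma_Y(Y_\mu)+q$.

\begin{lemma}\label{chart}
There is an absolute $\varepsilon>0$ such that, for $\|\mu\|_\infty<\varepsilon$, the map $q\mapsto\phi$ is an isomorphism $A^p(Y_\mu)\to A^p(Y)$ with $\|q\|_p\asymp\|\phi\|_p$. The pairs $(\mu,\phi)$ are holomorphic charts of $\QQ(X)$ and of $\CP(X)$. A tangent vector $u=(\dot\mu,\dot\phi)$ changes $t$ by a tensor $\dot t$ with
\[ P\dot t=\dot\phi~,\qquad\|\dot t\|_{k,p}\leqslant C\|u\|_p~, \]
where $C$ depends only on $k$ and on a bound for $\|\phi\|_\infty$.
\end{lemma}

\begin{proof}
The differential $q$ is holomorphic exactly when $\db t=\LL_\mu t$. Bounded solutions of this elliptic equation lie in $\WW^\infty$. By Lemma \ref{hodge}, the equation together with $Pt=\phi$ is equivalent to
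\begin{equation}\label{neumann}
t=\phi+\sG\LL_\mu t~.
\end{equation}
Since $\|\sG\LL_\mu t\|_{3,p}\lesssim\|\mu\|_\infty\|t\|_{3,p}$, a Neumann series solves \eqref{neumann}, holomorphically in $(\mu,\phi)$. This proves the first assertion. The formula $\dot t=(1-\sG\LL_\mu)^{-1}(\dot\phi+\sG\LL_{\dot\mu}t)$ gives the estimate for $k=3$, and ellipticity gives it for all $k$.

Along a holomorphic curve, $w^{\mu_\lambda}(z)$ is holomorphic in $\lambda$. By the chain rule, $q_\lambda(w)$ is then holomorphic in $(\lambda,w)$ exactly when $t_\lambda(z)$ is holomorphic in $\lambda$. So the holomorphic families are those with holomorphic coordinates, and the charts are compatible.
\end{proof}

We say that this chart is \emph{centered at $Y$}. At a point over $Y$ we call it the \emph{central chart}.

\subsection{Generalized Bers sections}

Let $(\Gamma,\Omega)$ be a Kleinian pair and $X=\Omega/\Gamma$. Lift a Beltrami coefficient $\mu$ from $X$ to $\Omega$, extend it by zero, and let $W^\mu$ be a quasiconformal map of $\hat\C$ with this coefficient. The \emph{generalized Bers section} assigns to $X_\mu$ the projective structure $\sigma(X_\mu)$ whose charts are given by $W^\mu$.

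Let us recall why this is well defined. If $X_\mu=X_{\mu'}$, there is an equivariant quasiconformal map $h$ of $\Omega$ that carries $\mu$ to $\mu'$ and whose lifts to $\HH$ are the identity on $\R$. It moves points a bounded hyperbolic distance, so it extends continuously to $\hat\C$ by the identity. Rickman's lemma \cite[Lemma 2]{dh} says that a homeomorphism which is quasiconformal off a compact set, and is the identity on that set, is quasiconformal and has zero dilatation almost everywhere on the set. Hence $W^{\mu'}\circ h$ and $W^\mu$ differ by a M\"obius map.

The pair $(W^\mu\Gamma(W^\mu)^{-1},W^\mu(\Omega))$ defines the same section, so any point of $\TT(X)$ can serve as base point. The sections of \cite{loustau} arise when $\Gamma$ is convex cocompact and $\Omega$ covers one or all of the boundary components.

\section{The variation of holonomy and Goldman's form}\label{sec:goldman}

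\subsection{The Atiyah--Bott integrand}

Fix a background projective structure on $Y$, with local coordinate $z$. Let $Z_\lambda$ be projective structures on the underlying smooth surface, with developing maps $f_\lambda$ depending smoothly on $\lambda$. Put $Z=Z_0$, and let dots denote derivatives at $\lambda=0$. Set $\mu=f_{\bar z}/f_z$ and $t=\{f,z\}$.

Let $M(z)$ be the M\"obius map whose $2$-jet at $0$ is $(f,f_z,f_{zz})$. Define
\[ \Sigma=\dot MM^{-1}~,\qquad\alpha=d\Sigma~. \]
A holomorphic change of $z$ multiplies $M$ on the right by a factor independent of $\lambda$. So $\alpha$ depends on the background only through its conformal structure. It is a closed $1$-form with values in the flat adjoint bundle $\mathfrak g_Z$, and its periods form the derivative of the holonomy. On a closed surface, Goldman's form is
\begin{equation}\label{AB}
\omega_G=\int\tr(\alpha_1\wedge\alpha_2)~.
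\end{equation}
The next computation is familiar in conformal field theory \cite{verlinde,bfk}.

\begin{lemma}\label{density}
For two families through $Z$, we have $\tr(\alpha_1\wedge\alpha_2)=i(\dot t_1\dot\mu_2-\dot t_2\dot\mu_1)\,dx\wedge dy$.
\end{lemma}

\begin{proof}
Identify the vector field $(a+b\xi+c\xi^2)\partial_\xi$ with $\left(\begin{smallmatrix}b/2&a\\-c&-b/2\end{smallmatrix}\right)$. The trace form is then $\frac12bb'-ac'-a'c$. Comparing $2$-jets at $\xi=0$ gives
\begin{equation}\label{conn}
M^{-1}dM=\left(1+\tfrac12t\xi^2\right)dz+\left(\mu+\mu_z\xi+\tfrac12(\mu_{zz}+\mu t)\xi^2\right)d\bar z~.
\end{equation}
The derivative of this form in $\lambda$ is $M^{-1}\alpha M$. Its $dz$ part is $\frac12\dot t\xi^2$, and its $d\bar z$ part has constant term $\dot\mu$. So the trace equals $-\frac12(\dot t_1\dot\mu_2-\dot t_2\dot\mu_1)\,dz\wedge d\bar z$.
\end{proof}

When $Z$ induces the background conformal structure, we call $(\nu,\varphi)=(\dot\mu,\dot t)$ the \emph{variation} of the family. In a projective coordinate of $Z$, regard $V=\dot f$ as a vector field. Then
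\[ \nu=\db V~,\qquad\varphi=\partial^3V~,\qquad\Sigma=JV:=V+V_z\xi+\tfrac12V_{zz}\xi^2~, \]
where $\xi$ is the coordinate centered at the point $z$. Write $D_Z$ for the operator $\partial^3$ in these coordinates, so that $\db\varphi=D_Z\nu$. If $Z=\sF(Y)+q$, then $D_Zv=\partial^3v+\LL_vq$ in Fuchsian coordinates.

\begin{lemma}\label{gauge}
Consider a holomorphic curve in $\CP(X)$ through a point $Z$ over $Y$. Suppose it is described by smooth Beltrami coefficients $\mu_\lambda$, holomorphic in $\lambda$, with $\mu_0=0$ and $\nu=\dot\mu\in\WW^\infty$. Then its variation exceeds its variation in the central chart by $(\db v,D_Zv)$, where $v=\sR\nu$. The corresponding forms $\alpha$ differ by $d(Jv)$.

The same holds for a curve through $q$ in $\QQ(X)$, with $t=q_\lambda(w^{\mu_\lambda})(\partial w^{\mu_\lambda})^2$ and with $\LL_vq$ in place of $D_Zv$.
\end{lemma}

\begin{proof}
By (a), both descriptions use the same function $q_\lambda(w)$. By (b), the derivatives $\dot w$ of the two families of quasiconformal maps differ by the normalized solution of $\db\dot w=\nu-\Pi\nu=\db v$. This solution is $v$ extended by zero, because $|v|=O(y)$. The chain rule gives the result.
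\end{proof}

\subsection{Cohomology of bounded projective structures}

Let $Z$ be a bounded structure on $Y$. The frames $M$ identify $\mathfrak g_Z$ with the bundle of $2$-jets of vector fields, which inherits a metric and a connection from the hyperbolic metric. By \eqref{conn}, the flat connection has coefficients in $\WW^\infty$. Let $H^1_p(Z)$ be the space of closed $\mathfrak g_Z$-valued $1$-forms in $\WW^p$, modulo $d\WW^p$.

On a complete surface, $\int d\theta=0$ whenever $\theta$ and $d\theta$ are integrable. Hence \eqref{AB} defines a pairing, the cup product, on $H^1_2\times H^1_2$ and on $H^1_1\times H^1_\infty$. The following statement is a version of Hubbard's infinitesimal holonomy theorem \cite{hubbard}.

\begin{propo}\label{cohom}
In the central chart at $Z$, the map $u\mapsto[\alpha]$ is an isomorphism $E^p\to H^1_p(Z)$.
\end{propo}

\begin{proof}
Let $\alpha\in\WW^p$ be closed. In a projective coordinate of $Z$, write its $dz$ part as $a_0+a_1\xi+a_2\xi^2$. Locally $\alpha=d\Sigma$. Let $V$ be the value of $\Sigma$ at $\xi=0$. Expanding $\partial\Sigma$ gives
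\begin{equation}\label{bgg}
\Sigma-JV=-a_0\xi-\tfrac12(a_1+\partial a_0)\xi^2~.
\end{equation}
This is a global section in $\WW^p$. So $\alpha$ is cohomologous to $d(JV)$, the form attached to the pair $(\nu,\varphi)=(\db V,\partial^3V)\in\WW^p$.

After subtracting $d(J\sR\nu)$, we may assume that $\nu$ is harmonic. Then $\partial^3\nu=0$ in Fuchsian coordinates, so $\db\varphi=\LL_\nu q$ with $q=Z-\sF(Y)$. Thus $\varphi=P\varphi+\sG\LL_\nu q$. By \eqref{neumann}, $(\nu,\varphi)$ is the variation of the vector $(\nu,P\varphi)$. This proves surjectivity.

Now suppose that the form of $u=(\dot\mu,\dot\phi)$ is $ds$ with $s\in\WW^p$. For this form $a_0=a_1=0$, so \eqref{bgg} gives $s=Jv$ with $v\in\WW^p$. Then $\dot\mu=\db v$ and $v=\sR\dot\mu=0$. Hence $u=0$.
\end{proof}

For $u_j=(\dot\mu_j,\dot\phi_j)$, put
\[ \varpi(u_1,u_2)=\int_Y(\dot\phi_1\dot\mu_2-\dot\phi_2\dot\mu_1)~. \]
For harmonic $\dot\mu$ we have $\int\dot t\,\dot\mu=\int(P\dot t)\dot\mu$. So Lemma \ref{density} gives, at every point of a chart,
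\begin{equation}\label{darboux}
\int_Y\tr(\alpha_1\wedge\alpha_2)=i\,\varpi(u_1,u_2)
\end{equation}
for $(u_1,u_2)$ in $E^2\times E^2$ or in $E^1\times E^\infty$.

\begin{propo}\label{transition}
Let $Z$ have coordinates $(\mu,\phi)$ in the chart centered at $Y$. Let $U$ be the derivative at $Z$ of the transition to the central chart. Then
\[ C^{-1}\|u\|_2\leqslant\|Uu\|_2\leqslant C\|u\|_2\qquad(u\in E^\infty)~, \]
where $C$ depends only on a bound for $\|\phi\|_\infty$. For $u\in E^p$, the forms of $u$ and $Uu$ have the same class in $H^1_p(Z)$.
\end{propo}

\begin{proof}
Consider the line through $Z$ with direction $u\in E^p$. Let $\alpha=d\Sigma$ be its form for the background $Y$, and $\alpha'=d\Sigma'$ its form for the background $Y_\mu$. By Lemma \ref{chart} and \eqref{conn}, $\|\alpha\|_{k,p}\leqslant C_k\|u\|_p$. In the projective coordinate $w=f_0$ of $Z$, put $V=\dot f$. Then
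\begin{equation}\label{nu}
\nu=V_{\bar w}=\frac{\dot\mu}{1-|\mu|^2}\,\frac{w_z}{\overline{w_z}}~.
\end{equation}

Both $\Sigma$ and $\Sigma'$ are linear in the $2$-jet of $V$. They agree when $V$ is holomorphic in $w$, since both then equal $JV$ by the chain rule. So $\Sigma-\Sigma'=\Lambda\nu$ for a first order differential operator $\Lambda$.

The coefficients of $\Lambda$ and their derivatives are uniformly bounded, and so is the change between the two frames of $\mathfrak g_Z$. Indeed, take a disc coordinate centered at any point and normalize $M(0)=1$. Then \eqref{conn} bounds all derivatives of $M$, and hence those of $f_0$ and $1/\partial f_0$, on a disc of fixed size.

By Lemma \ref{gauge}, the form of $Uu$ is therefore $\alpha-d(\Lambda\nu+J\sR\nu)$. This proves the last assertion, and shows that $\|Uu\|_p\leqslant C\|u\|_p$.

For the reverse inequality, let $u\in E^\infty$ and $u'\in E^1$. By \eqref{darboux} in both charts,
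\[ |\varpi(u,u')|=|\varpi(Uu,Uu')|\leqslant C\|Uu\|_2\|u'\|_2~. \]
Take $u'=(\Pi\beta_1,P\beta_2)$ with $\beta_1,\beta_2$ smooth and compactly supported. Then $\varpi(u,u')=\int(\dot\phi\beta_1-\beta_2\dot\mu)$, and duality gives $\|u\|_2\leqslant C\|Uu\|_2$.
\end{proof}

\subsection{The square integrable deformation space}

\begin{lemma}\label{leaf}
Let $F$ be a holomorphic map from a ball in a space $B^\infty$ or $E^\infty$ to another such space. Suppose that $\|DF(u)\|_2\leqslant C\|u\|_2$ at all points. Then $F$ maps each coset of the square integrable subspace into such a coset, holomorphically for the norms $\|\cdot\|_2+\|\cdot\|_\infty$.
\end{lemma}

\begin{proof}
Integration along segments gives $\|F(u)-F(u')\|_2\leqslant C\|u-u'\|_2$. So the restricted map is locally bounded, and its point values are holomorphic.
\end{proof}

The derivative of a transition map of $\CP(X)$ has the form $U_2^{-1}U_1$. By Proposition \ref{transition} and Lemma \ref{leaf}, the cosets of $E^2$ in our charts form a finer complex atlas on $\CP(X)$. Taking first components, the cosets of $B^2$ form a finer complex atlas on $\TT(X)$.

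Let $\TT_2(X)$ be the connected component of $X$ for this atlas. Every other component is of the form $\TT_2(Y)$. Let $\CP_2(X)=\pr^{-1}(\TT_2(X))$, with the finer atlas. It is in general disconnected. If $X$ has finite area, then $\TT_2(X)=\TT(X)$ and $\CP_2(X)=\CP(X)$.

\begin{theorem}\label{defspace}
For every hyperbolic surface $X$, the space $\CP_2(X)$ is a complex Banach manifold. The variation of the flat connection identifies its tangent space at $Z$ with $H^1_2(Z)$. The cup product \eqref{AB} is a closed, weakly nondegenerate holomorphic $2$-form $\omega_G$. In every chart $(\mu,\phi)$ it equals $i\varpi$.
\end{theorem}

\begin{proof}
Propositions \ref{cohom} and \ref{transition} give the identification and show that it does not depend on the chart. The formula for $\omega_G$ is \eqref{darboux}, and $\varpi$ is constant and nondegenerate.
\end{proof}

\section{The cotangent symplectic structures}\label{sec:cot}

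Let $T^*\TT_2(X)$ be the bundle over $\TT_2(X)$ with fibers $A^2(Y)$. By Lemma \ref{chart}, it has charts $(\mu,\phi)\in E^2$. The transition maps are holomorphic, because they are locally bounded in $E^2$ and have holomorphic point values. By \eqref{nu} and a change of variables, the pairing of $q\in A^2(Y_\mu)$ with the tangent vector $\dot\mu$ is
\[ \int_{Y_\mu}q\nu=\int_Yt\dot\mu=\int_Y\phi\dot\mu~. \]
So these are the usual cotangent coordinates. The canonical form, which is the exterior derivative of the Liouville form, is $\omega_{\mathrm{can}}=\varpi$.

Let $\sigma$ assign a projective structure, bounded or not, to each $Y\in\TT_2(X)$. Put
\[ \CP_\sigma=\{\sigma(Y)+q~:~Y\in\TT_2(X),\ q\in A^2(Y)\}~. \]
The bijection $\tau^\sigma:\sigma(Y)+q\mapsto(Y,q)$ makes $\CP_\sigma$ a manifold, and we set $\omega^\sigma=(\tau^\sigma)^*\omega_{\mathrm{can}}$.

Suppose first that $\sigma$ is a smooth section of $\CP_2(X)$, given in a chart by $\phi=\phi_\sigma(\mu)$. Then
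\begin{equation}\label{tau}
\tau^\sigma(\mu,\phi)=(\mu,\phi-\phi_\sigma(\mu))~.
\end{equation}
So $\CP_\sigma$ is a connected component of $\CP_2(X)$, and it carries the form $\omega_G$ of Theorem \ref{defspace}.

Suppose next that $\sigma$ is a generalized Bers section, possibly unbounded. A tangent vector to $\CP_\sigma$ at a point over $Y$ is the velocity of a curve
\[ Z_\lambda=\sigma(Y_{\lambda\nu})+q_\lambda \]
for a unique harmonic $\nu\in B^2(Y)$. Let $\alpha$ be the form of this family. We define $\omega_G$ on $\CP_\sigma$ by the integral \eqref{AB}, which we will prove to converge. When both definitions apply they agree, since the central chart uses the same harmonic representatives. Proposition \ref{compact} will show that compactly supported representatives give the same form.

\section{Reciprocity for arbitrary Kleinian groups}\label{sec:recip}

\subsection{The variation of a Bers section}

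Fix a Kleinian pair. Let $\nu$ be a bounded smooth Beltrami differential on $\Omega$, not necessarily invariant, and extend it by zero. Let $\dot W$ be a continuous vector field on $\hat\C$ with $\db\dot W=\nu$, and set $\sT\nu=\partial^3\dot W$ on $\Omega$. The operator $\sT$ commutes with M\"obius maps. If $\nu$ is invariant, the variation of the curve $\sigma(X_{\lambda\nu})$ is $(\nu,\sT\nu)$. Away from the support of $\nu$,
\begin{equation}\label{far}
\sT\nu(z)=-\frac6\pi\int\frac{\nu(\zeta)}{(\zeta-z)^4}\,d^2\zeta~.
\end{equation}
Define the antisymmetric density
\[ \II(\nu_1,\nu_2)=\nu_2\,\sT\nu_1-\nu_1\,\sT\nu_2~. \]

\begin{lemma}\label{sym}
If $n\in C_c^\infty(\Omega)$ and $\nu$ is bounded and smooth, then $\int_\Omega\II(n,\nu)=0$. If $\nu_1,\nu_2$ are smooth with compact support in $X$, then $\int_X\II(\nu_1,\nu_2)=0$.
\end{lemma}

\begin{proof}
Assume that $\infty\notin\Omega$. On $C_c^\infty(\Omega)$, the operator $\sT$ is convolution with the even distribution $\partial^3(1/\pi z)$, so it is symmetric. Write $\nu$ as a compactly supported part plus a part that vanishes near the support of $n$. Applying \eqref{far} and Fubini's theorem to the second part proves the first assertion.

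For the second, write $\nu_j=\sum_{\gamma\in\Gamma}\gamma^*n_j$ with $n_j\in C_c^\infty(\Omega)$. Since $\sT n_1$ is integrable,
\[ \int_X\nu_1\,\sT\nu_2=\int_\Omega n_1\,\sT\nu_2=\int_\Omega\nu_2\,\sT n_1=\int_X\nu_2\,\sT\nu_1~. \]
The last equality follows by summing over the translates of a fundamental domain, since $\sum_\gamma\gamma^*\sT n_1=\sT\nu_1$ by \eqref{far} and dominated convergence.
\end{proof}

Call a smooth $\Gamma$-invariant conformal metric $g$ on $\Omega$ \emph{tame} if the following holds. Each point of $\Omega$ is $e(0)$ for a conformal embedding $e:\DD\to\Omega$ such that $\log(e^*g/|d\eta|^2)$ is bounded in every $C^k$ norm, uniformly in the point. Such a metric is complete and has bounded geometry.

\begin{lemma}\label{tame}
Let $g$ be tame. For small $\delta>0$, put
\[ \kappa(x,y)=\frac{1}{g(x)g(y)|x-y|^4}\quad\text{if }d_g(x,y)\geqslant\delta~,\qquad\kappa(x,y)=0\quad\text{otherwise}. \]
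Then $\int_\Omega\kappa(x,y)\,dA_g(y)\leqslant C$, and every bounded smooth $\nu$ satisfies
\begin{equation}\label{pointwise}
|\sT\nu|_g(x)\leqslant C\|\nu\|_{H^4(\Delta_x)}+C\int_\Omega\kappa(x,y)|\nu(y)|\,dA_g(y)~,
\end{equation}
where $\Delta_x$ is the unit $g$-ball about $x$. If $\nu,\nu_1,\nu_2$ are also invariant and lie in $H^4(X,g)$, then
\[ \|\sT\nu\|_{L^2(X,g)}\leqslant C\|\nu\|_{H^4(X,g)}~,\qquad\int_X\II(\nu_1,\nu_2)=0~. \]
Here $\delta$ and $C$ depend only on the bounds in the definition of tameness.
\end{lemma}

\begin{proof}
The kernel $\kappa$ is symmetric, $\Gamma$-invariant and independent of the M\"obius coordinate. Choose the coordinate $z$ so that the embedding at $x$ is $e(\eta)=\eta+O(\eta^3)$. Univalent maps with this normalization form a compact family. Hence there is a uniform $a>0$ such that the disc $|z|<3a$ lies in $\Delta_x$, and on this disc $g$ is comparable to $|dz|^2$ with bounded derivatives.

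Choose $\delta$ so that the $g$-ball of radius $\delta$ about $x$ lies in $|z|<a$. This ball contains a Euclidean disc of uniform radius, outside which $|\zeta|^{-4}$ is integrable. This bounds the integral of $\kappa$.

Let $\chi$ be a cutoff equal to $1$ on $|z|\leqslant a$ and supported in $|z|<2a$. Then $\sT(\chi\nu)$ is $\partial^2$ of the Beurling transform of $\chi\nu$. That transform is unitary on Sobolev spaces, so $|\sT(\chi\nu)(0)|\leqslant C\|\chi\nu\|_{H^4}$. The remainder $\sT((1-\chi)\nu)(0)$ is bounded by \eqref{far}. This proves \eqref{pointwise}.

Schur's test on the covering $\Omega\to X$ now gives the $L^2$ bound. Since $g$ is complete with bounded geometry, compactly supported smooth tensors are dense in $H^4(X,g)$. The last identity thus follows from Lemma \ref{sym}.
\end{proof}

\subsection{Long collars}\label{collars}

The hyperbolic metric of $\Omega$ need not be tame. It has no cusps, because the complement of $\Omega$ has no isolated point. By the collar lemma \cite[\S3.8]{hubbardbook}, the primitive closed geodesics of $\Omega$ of length $\ell\leqslant1$ have disjoint embedded collars
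\[ N=\{\eta=s+i\theta~:~|s|<L,\ \theta\in\R/2\pi\mathbb Z\}~,\qquad L=\frac{\pi^2}{\ell}-4~,\qquad\rho=\frac{(\ell/2\pi)^2}{\cos^2(\ell s/2\pi)}~. \]
Outside these collars, the injectivity radius of $\Omega$ has an absolute lower bound. Tensors on $N$ will be written in the coordinate $\eta$. Put $r=L-|s|$. Then $\rho^{-1}\asymp(1+r)^2$, and all derivatives of $\rho^{-1}$ are $O((1+r)^2)$.

We use an elementary consequence of Laurent expansion. Let $F$ be holomorphic on $\{r>r'\}$, with supremum norm or Euclidean $L^2$ norm at most $m$. Let $F_0$ be its mean over the circles $s=\mathrm{const}$. Then
\begin{equation}\label{laurent}
\partial^k(F-F_0)=O_k(me^{r'-r})\qquad\text{for }r\geqslant r'+1~.
\end{equation}

\subsubsection*{A M\"obius coordinate on the collar}

Choose a M\"obius coordinate $z$ such that $0$ and $\infty$ lie in different components of $\hat\C\setminus N$, and $z$ winds once positively as $\theta$ increases. The function $z_\eta/z$ has mean $1$. It is bounded by $4$ for $r>1$, by Koebe's one-quarter theorem. By \eqref{laurent}, there is an absolute $r_0\geqslant2$ such that $|z_\eta/z-1|\leqslant1/2$ for $r\geqslant r_0$. On that region, after rescaling $z$,
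\begin{equation}\label{Xi}
\Xi:=z/z_\eta=1+O(e^{-r})~,\qquad|z|\asymp|z_\eta|\asymp e^s~.
\end{equation}
The first estimate can be differentiated.

Keep only the collars with $L>r_0+3$, and call them $N_j$. The injectivity radius still has an absolute lower bound outside them. Fix a cutoff $\chi(r)$ that vanishes for $r\leqslant r_0$ and equals $1$ for $r\geqslant r_0+1$. Define $g=\rho^{1-\chi}|d\eta|^2$ on each $N_j$, and let $g$ be the hyperbolic metric elsewhere. This metric is $\Gamma$-invariant and tame, with absolute bounds.

\subsubsection*{A deformation whose effect stays in the collar}

On $N=N_j$, put $h(s)=2\int_0^s\chi\rho^{-1}\,ds$. Extend $h$ to $\hat\C$ by a constant on each component of $\hat\C\setminus N$. The smooth vector field $h\,z\partial_z$ is projective outside $N$. Its $\db$ derivative is $b=\chi\rho^{-1}\Xi$. So both $b$ and $\sT b=\partial_z^3(hz)$ have compact support in $\{r\geqslant r_0\}$.

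In the coordinate $\eta$, we have $\sT b=D(h\Xi)$, where $Dv=\partial^3v+\LL_v\{z,\eta\}$. The operator $D$ has bounded coefficients by \eqref{Xi}, and $D\Xi=0$. So only derivatives of $h$ occur in $\sT b$, and
\begin{equation}\label{b}
b=\chi\rho^{-1}\bigl(1+O(e^{-r})\bigr)~,\qquad|b|+|\sT b|\lesssim(1+r)^2~.
\end{equation}

The stabilizer of $N_j$ in $\Gamma$ is a finite group, of order $n_j$, acting by maps $\eta\mapsto\pm\eta+i\theta_0$. Averaging $b$ over this group preserves \eqref{b} and the support properties. We thus obtain a $\Gamma$-equivariant family of differentials $b_j$.

\subsection{The reciprocity estimate}

\begin{theorem}\label{recip}
There is an absolute constant $C$ such that, for every Kleinian pair and all $\nu_1,\nu_2\in B^2(X)$,
\[ \int_X|\II(\nu_1,\nu_2)|\leqslant C\|\nu_1\|_2\|\nu_2\|_2\qquad\text{and}\qquad\int_X\II(\nu_1,\nu_2)=0~. \]
\end{theorem}

\begin{proof}
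As in the thick-thin decomposition of quadratic differentials in \cite[\S4]{mcmullen}, we split off the rotation-invariant part of $\nu$ in each collar. Write $\sum'$ for a sum over $\Gamma$-orbits of collars, with weights $1/n_j$.

\emph{Step 1: decomposition.} Let $\nu=\rho^{-1}\bar\phi\in B^2(X)$. Let $a_j$ be the hyperbolic $L^2$ norm of $\nu$ on $N_j$, so that $\sum'a_j^2\leqslant\|\nu\|_2^2$. Let $c_j$ be the mean of $\bar\phi$ over the circles of $N_j$. The Euclidean $L^2$ norm of $\phi$ on $N_j$ is $O(a_j)$, so $|c_j|\lesssim a_j$. The mean of $\nu$ over a circle is $c_j\rho^{-1}$, so $|c_jb_j|\lesssim\|\nu\|_\infty$.

Hence $\nu'=\nu-\sum_jc_jb_j$ is bounded, smooth and invariant. By \eqref{far} and dominated convergence,
\[ \sT\nu=\sT\nu'+\sum_jc_j\,\sT b_j~. \]
By \eqref{laurent} and \eqref{b},
\begin{equation}\label{decay1}
\nu'\text{ and its derivatives are }O(a_je^{-r/2})\text{ on }N_j\cap\{r\geqslant1\}~.
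\end{equation}
Outside these regions $\nu'=\nu$ and $g$ is hyperbolic. Therefore $\|\nu'\|_{H^4(X,g)}\lesssim\|\nu\|_2$. Put $\tilde a_j=a_j+\|\sT\nu'\|_{L^2(N_j,g)}$. Lemma \ref{tame} gives
\begin{equation}\label{sum}
{\sum}'\,\tilde a_j^2\lesssim\|\nu\|_2^2~.
\end{equation}

\emph{Step 2: decay of $\sT\nu'$.} We claim that
\begin{equation}\label{decay2}
|\sT\nu'|\lesssim\tilde a_je^{-r/2}\qquad\text{on }N_j\cap\{r\geqslant r_0+2\}~.
\end{equation}
Write $\nu'=\chi\nu'+\nu''$, where $\chi$ is the cutoff of this one collar.

Let $x,y$ be points of $N_j$ with $r\geqslant r_0$. By \eqref{Xi}, $\kappa(x,y)\lesssim e^{-2|s(x)-s(y)|}$ once $|s(x)-s(y)|$ exceeds an absolute constant. For closer points we use the bound on the integral of $\kappa$. Then \eqref{pointwise} and \eqref{decay1} give $|\sT(\chi\nu')|\lesssim a_je^{-r/2}$ for $r\geqslant r_0$.

The differential $\psi=\sT\nu''$ is holomorphic on $\{r>r_0+1\}$, where its $L^2$ norm is $O(\tilde a_j)$. By \eqref{laurent}, $\psi=\psi_0+O(\tilde a_je^{-r})$ for $r\geqslant r_0+2$, with $\psi_0$ constant. In the coordinate $z$, this differential is the third derivative of a single-valued holomorphic function $F$. Integration over the core geodesic gives
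\[ \oint\psi\,\Xi\,d\eta=\oint zF'''\,dz=0~. \]
Since $\operatorname{Re}\Xi\geqslant2/3$, it follows that $\psi_0=O(\tilde a_je^{-L})$. This proves \eqref{decay2}.

Now combine \eqref{b}, \eqref{decay1} and \eqref{decay2}, using the Cauchy--Schwarz inequality on $r_0\leqslant r\leqslant r_0+2$. We obtain
\begin{equation}\label{cross}
\int_{N_j}|\II(b_j,\nu')|\lesssim\tilde a_j~.
\end{equation}

\emph{Step 3: cancellation.} We have $\II(b_i,b_j)=0$ at every point. For $i=j$ this is antisymmetry. For $i\neq j$ it holds because $b_j$ and $\sT b_j$ are both supported in $N_j$. Applying Step 1 to $\nu_1$ and $\nu_2$ therefore gives
\[ \II(\nu_1,\nu_2)=\II(\nu_1',\nu_2')+\sum_jc_{1j}\,\II(b_j,\nu_2')-\sum_jc_{2j}\,\II(b_j,\nu_1')~. \]
By Lemma \ref{tame}, the first term has $L^1(X)$ norm $O(\|\nu_1\|_2\|\nu_2\|_2)$ and integral zero. By \eqref{cross} and \eqref{sum}, the first sum has $L^1(X)$ norm at most a constant times
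\[ {\sum}'\,a_{1j}\tilde a_{2j}\lesssim\|\nu_1\|_2\|\nu_2\|_2~. \]
Each of its terms is supported in one collar and has integral zero by Lemma \ref{sym}. The second sum is treated in the same way.
\end{proof}

\section{Comparison of the symplectic forms}\label{sec:compare}

\subsection{Generalized Bers sections}

\begin{theorem}\label{main}
Let $\sigma$ be the generalized Bers section of any Kleinian pair. The integral defining $\omega_G$ converges absolutely on all pairs of tangent vectors to $\CP_\sigma$, and
\[ \omega^\sigma=-i\omega_G~. \]
In particular $\omega_G$ is a complex symplectic form on $\CP_\sigma$, and it vanishes on the image of $\sigma$ and on the fibers of $\pr$.
\end{theorem}

\begin{proof}
After a change of base point, it suffices to work at a point $Z=\sigma(X)+q$. Consider a curve $\sigma(X_{\lambda\nu})+q_\lambda$ through $Z$, with $\nu\in B^2(X)$. Let $u=(\nu,\dot\phi)$ be the velocity of its image under $\tau^\sigma$, in the central chart.

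Use the coordinate $z$ of $\Omega$ as background, and write $W=W^{\lambda\nu}$. The developing maps of the curve satisfy
\[ \{f_\lambda,z\}=\{W,z\}+q_\lambda(W)\,W_z^2~. \]
The last term is the tensor $t$ of Lemma \ref{chart} for $q_\lambda$. So the variation of the curve is $(\nu,\sT\nu+\dot t)$, where $\dot t\in\WW^2$ and $P\dot t=\dot\phi$. For two such curves, Lemma \ref{density} gives
\[ \tr(\alpha_1\wedge\alpha_2)=i\bigl(\II(\nu_1,\nu_2)+\dot t_1\nu_2-\dot t_2\nu_1\bigr)\,dx\wedge dy~. \]
By Theorem \ref{recip}, the first term is integrable and has integral zero. The other two are products of square integrable tensors, and together they integrate to $\varpi(u_1,u_2)$. Hence $\omega_G=i\omega^\sigma$.
\end{proof}

The choice of harmonic representatives is not essential.

\begin{propo}\label{compact}
Consider curves $\sigma(X_{\lambda\nu})+q_\lambda$ where $\nu$ is smooth with compact support in $X$, and $(X_{\lambda\nu},q_\lambda)$ is a holomorphic curve in $\QQ(X)$ tangent to $T^*\TT_2(X)$. For two such curves the integrand of \eqref{AB} has compact support, and its integral is $\omega_G$ evaluated on their velocities. These velocities are dense for the $L^2$ norm. So $\omega_G$ is the unique $L^2$-continuous extension of this pairing.
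\end{propo}

\begin{proof}
As above, the variation is $(\nu,\sT\nu+\psi)$, where $\db\psi=\LL_\nu q$. The term $\II(\nu_1,\nu_2)$ integrates to zero by Lemma \ref{sym}. By Lemma \ref{gauge}, $(\nu,\psi)$ differs from its representative in the central chart by $(\db v,\LL_vq)$, with $v\in\WW^2$. Such a term pairs to zero with any $(\nu,\psi)\in\WW^2$ satisfying $\db\psi=\LL_\nu q$, because
\[ \int_X(\nu\,\LL_vq-\psi\,\db v)=\int_X(\nu\,\LL_vq+v\,\LL_\nu q)=2\int_X\partial(qv\nu)=0~. \]
So the integral is again $i\varpi(u_1,u_2)$. The velocities are the vectors $(\Pi\nu,\dot\phi)$ with $\dot\phi\in A^2$ arbitrary. They are dense because $\Pi$ is bounded on $L^2$.
\end{proof}

We also obtain the reciprocity of generalized Bers embeddings \cite[Theorem 6.18]{loustau} for all Kleinian pairs. Let $X_1$ and $X_2$ be disjoint unions of components of $X$. Varying $X_1$ by $\nu_1$ changes the projective structure of $X_2$ by $\sT\nu_1$, and symmetrically.

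\begin{coro}
For $\nu_1\in B^2(X_1)$ and $\nu_2\in B^2(X_2)$,
\[ \int_{X_2}\nu_2\,\sT\nu_1=\int_{X_1}\nu_1\,\sT\nu_2~. \]
Both integrals converge absolutely and are bounded by $C\|\nu_1\|_2\|\nu_2\|_2$, with $C$ absolute.
\end{coro}

\begin{proof}
The two terms of $\II(\nu_1,\nu_2)$ have disjoint supports, so this follows from Theorem \ref{recip}.
\end{proof}

\subsection{Bounded sections and the Weil--Petersson form}

Call $\Omega$ \emph{thick} if the lengths of its closed geodesics have a positive lower bound. This holds when the components of $\Omega$ are simply connected. It also holds for domains of discontinuity of finitely generated non-elementary groups, whose limit sets are uniformly perfect (see \cite{sugawa}).

\begin{propo}\label{thick}
If $\Omega$ is thick, its generalized Bers section is a holomorphic map $\TT_2(X)\to\CP_2(X)$. The form $\omega_G$ of Theorem \ref{main} is then the cup product on $H^1_2$.
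\end{propo}

\begin{proof}
A $K$-quasiconformal map changes the lengths of closed geodesics by a factor at most $K$. So thickness holds locally uniformly on $\TT(X)$. The universal covering maps of the components of $\Omega$ are injective on hyperbolic discs of a fixed radius. By (c), $\sigma$ is therefore locally bounded. It is holomorphic as a map to $\CP(X)$, since $\{W^\mu,z\}$ is pointwise holomorphic in harmonic $\mu$.

In the central chart, the derivative of $\sigma$ is $\nu\mapsto(\nu,P\sT\nu)$. The hyperbolic metric of $\Omega$ is tame, so Lemma \ref{tame} bounds this map in $L^2$, locally uniformly. Proposition \ref{transition} and Lemma \ref{leaf} complete the proof.
\end{proof}

The Weil--Petersson form on $\TT_2(X)$ is $\omega_{WP}(\nu_1,\nu_2)=-\operatorname{Im}\int_X\nu_1\bar\nu_2\,\rho$, for harmonic $\nu_1,\nu_2$.

\begin{theorem}\label{criterion}
Let $X$ be any hyperbolic surface, and let $\sigma:\TT_2(X)\to\CP_2(X)$ be a smooth section.
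\begin{enumerate}
\item On $\CP_\sigma$ we have $\omega^\sigma=-i(\omega_G-\pr^*\sigma^*\omega_G)$. Hence $\omega^\sigma=-i\omega_G$ if and only if $\sigma^*\omega_G=0$.
\item If $X$ is connected, then $\sF$ is a smooth section and $\sF^*\omega_G=\omega_{WP}$.
\item If moreover $\sF(X)-\sigma(X)\in A^2(X)$, then $\sF-\sigma$ is a section of $T^*\TT_2(X)$, and
\[ \omega^\sigma=-i\omega_G\iff d(\sF-\sigma)=-i\omega_{WP}~. \]
\end{enumerate}
\end{theorem}

\begin{proof}
In a chart we have $\omega_G=i\varpi$ and $\omega_{\mathrm{can}}=\varpi$. The first assertion thus follows from \eqref{tau}.

For the second, let $\Gamma$ be the Fuchsian group of $X$, and take $\Omega=\hat\C\setminus\hat\R$. Proposition \ref{thick} gives a holomorphic section over $\TT_2(X)\times\TT_2(\bar X)$. Its first component, restricted to the pairs $(Y,\bar Y)$, is $\sF$. So $\sF$ is smooth.

The variation of $\sF$ along a harmonic $\nu$ is $(\nu,\sT\nu+\sT\nu^*)$, where $\nu^*(z)=\overline{\nu(\bar z)}$ is supported in the lower half-plane. On $\HH$ we have $\sT\nu=0$ by (b). Comparing \eqref{far} with the formula for $\Pi$ gives $\sT\nu^*=-\frac12\rho\bar\nu$. By Lemma \ref{density},
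\[ \sF^*\omega_G(\nu_1,\nu_2)=\frac i2\int_X(\nu_1\bar\nu_2-\bar\nu_1\nu_2)\,\rho=\omega_{WP}(\nu_1,\nu_2)~. \]

Under the last hypothesis, the connected set $\sF(\TT_2(X))$ lies in the component $\CP_\sigma$. The pullback of $\omega_{\mathrm{can}}$ by a $1$-form is the exterior derivative of that form. Hence
\[ d(\sF-\sigma)=\sF^*\omega^\sigma=-i(\omega_{WP}-\sigma^*\omega_G)~, \]
and the equivalence follows from the first assertion.
\end{proof}

\begin{remark}\label{sharp}
The exponent $2$ cannot be raised, even for the disc. At the Fuchsian point, consider the vertical vector $\phi_n=z^n\,dz^2$ and the horizontal vector $\rho^{-1}\bar\phi_n$. Their Goldman pairing is $i\|\phi_n\|_2^2$. For $2\leqslant p\leqslant\infty$, both vectors have $L^p$ norm comparable to $n^{-2+1/p}$. So for every $p>2$, the form $\omega_G$ is unbounded for the norm of $L^p\cap L^\infty$.
\end{remark}

\begin{thebibliography}{99}

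\bibitem{aw} L. Ahlfors and G. Weill, A uniqueness theorem for Beltrami equations, \emph{Proc. Amer. Math. Soc.} 13 (1962).

\bibitem{am} A. Alekseev and E. Meinrenken, Symplectic geometry of Teichm\"uller spaces for surfaces with ideal boundary, arXiv:2401.03029.

\bibitem{atiyahbott} M. Atiyah and R. Bott, The Yang--Mills equations over Riemann surfaces, \emph{Philos. Trans. Roy. Soc. London A} 308 (1983).

\bibitem{bers} L. Bers, Fiber spaces over Teichm\"uller spaces, \emph{Acta Math.} 130 (1973).

\bibitem{bkn} M. Bertola, D. Korotkin and C. Norton, Symplectic geometry of the moduli space of projective structures in homological coordinates, \emph{Invent. Math.} 210 (2017).

\bibitem{bfk} A. Bilal, V. Fock and I. Kogan, On the origin of $W$-algebras, \emph{Nuclear Phys. B} 359 (1991).

\bibitem{cui} G. Cui, Integrably asymptotic affine homeomorphisms of the circle and Teichm\"uller spaces, \emph{Sci. China Ser. A} 43 (2000).

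\bibitem{dh} A. Douady and J. Hubbard, On the dynamics of polynomial-like mappings, \emph{Ann. Sci. \'Ecole Norm. Sup.} 18 (1985).

\bibitem{goldman} W. Goldman, The symplectic nature of fundamental groups of surfaces, \emph{Adv. Math.} 54 (1984).

\bibitem{hubbard} J. Hubbard, The monodromy of projective structures, in \emph{Riemann surfaces and related topics}, Ann. of Math. Stud. 97 (1981).

\bibitem{hubbardbook} J. Hubbard, \emph{Teichm\"uller theory and applications to geometry, topology, and dynamics}, Vol. 1, Matrix Editions, 2006.

\bibitem{kawai} S. Kawai, The symplectic nature of the space of projective connections on Riemann surfaces, \emph{Math. Ann.} 305 (1996).

\bibitem{korotkin} D. Korotkin, Periods of meromorphic quadratic differentials and Goldman bracket, \emph{Proc. Sympos. Pure Math.} 100 (2018).

\bibitem{loustau} B. Loustau, The complex symplectic geometry of the deformation space of complex projective structures, \emph{Geom. Topol.} 19 (2015), arXiv:1406.1821.

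\bibitem{mcmullen} C. McMullen, The moduli space of Riemann surfaces is K\"ahler hyperbolic, \emph{Ann. of Math.} 151 (2000).

\bibitem{nag} S. Nag, \emph{The complex analytic theory of Teichm\"uller spaces}, Wiley, 1988.

\bibitem{nv} S. Nag and A. Verjovsky, $\mathrm{Diff}(S^1)$ and the Teichm\"uller spaces, \emph{Comm. Math. Phys.} 130 (1990).

\bibitem{sanders} A. Sanders, The pre-symplectic geometry of opers and the holonomy map, arXiv:1804.04716.

\bibitem{sugawa} T. Sugawa, Uniform perfectness of the limit sets of Kleinian groups, \emph{Trans. Amer. Math. Soc.} 353 (2001).

\bibitem{takhtajan} L. Takhtajan, On Kawai theorem for orbifold Riemann surfaces, arXiv:1708.09052.

\bibitem{tt03} L. Takhtajan and L.-P. Teo, Liouville action and Weil--Petersson metric on deformation spaces, global Kleinian reciprocity and holography, \emph{Comm. Math. Phys.} 239 (2003).

\bibitem{tt06} L. Takhtajan and L.-P. Teo, Weil--Petersson metric on the universal Teichm\"uller space, \emph{Mem. Amer. Math. Soc.} 183 (2006).

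\bibitem{verlinde} H. Verlinde, Conformal field theory, two-dimensional quantum gravity and quantization of Teichm\"uller space, \emph{Nuclear Phys. B} 337 (1990).

\bibitem{yanagishita} M. Yanagishita, Introduction of a complex structure on the $p$-integrable Teichm\"uller space, \emph{Ann. Acad. Sci. Fenn. Math.} 39 (2014).

\end{thebibliography}

\end{document}
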